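\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Herm}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title{On optimal samplers for matrix-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

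\begin{abstract}
We construct a polynomial-time procedure that estimates the mean of a function from $\{0,1\}^m$ to the $(d\times d)$-matrices of norm at most one, with accuracy $\eps$ in the operator norm and failure probability $\delta\leq\eps$, from $O(\eps^{-2}\log(d/\delta))$ non-adaptive queries and $m+O(\log(d/\delta))$ random bits.
Both quantities are optimal up to constant factors, and this is the first explicit matrix sampler that attains the two at once.
Like the optimal scalar sampler of Bellare, Goldreich and Goldwasser, it returns a median of averages.
The result holds under a variance bound alone and with the intrinsic dimension in place of $d$.
A second procedure, for which we claim no efficient implementation, uses the same amount of randomness and pays for the confidence level only through the variance of the worst quadratic form.
It yields sub-Gaussian estimators for the mean of a heavy-tailed vector whose number of random bits does not depend on the dimension.
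\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and appetizer}
\label{sec:intro}

\emph{Sampling} is the basic way of approximating an average that has too many terms to be computed.
In its simplest form, the problem is as follows.
A function $f$ on $\X:=\{0,1\}^m$ can be evaluated at points of one's choice, and the goal is to approximate
\[ M:=\E[f]=\frac{1}{2^m}\sum_{x\in\X}f(x). \]
A \emph{sampler} tosses $R$ fair coins and uses the outcome, called the \emph{seed}, to select $N$ points of $\X$.
It then computes an estimate $\widehat M$ from the seed and the values of $f$ at these points.
It is \emph{$(\eps,\delta)$-accurate} for $f$ if
\[ \P\big[\|\widehat M-M\|>\eps\big]\leq\delta. \]
We call a sampler \emph{explicit} if the points are computed in time polynomial in $m$, $N$ and $R$, and \emph{efficient} if $\widehat M$ is computed in polynomial time as well.
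One would like to keep both the number of queries $N$ and the number of random bits $R$ small.

For functions with values in $[-1,1]$ this has long been understood.
Independent points give the optimal $N=O(\eps^{-2}\log(1/\delta))$, but consume $mN$ bits.
The median-of-averages sampler of Bellare, Goldreich and Goldwasser \cite{BGG}, in the form given in Goldreich's survey \cite{Gol}, makes the same number of queries with only $m+O(\log(1/\eps\delta))$ bits.
This matches the lower bounds of Canetti, Even and Goldreich \cite{CEG}.

The present article concerns functions with values in $\C^{d\times d}$, with the error measured in the operator norm.
The following instance will serve as an illustration throughout.

\begin{example}[Second moments of a large data set]
\label{ex:cov}
Let $(a_x)_{x\in\X}$ be vectors in $\C^d$ and set $f(x):=a_xa_x^\ast$.
Then $M$ is the second moment matrix $\Sigma$ of the data.
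An estimate of $\Sigma$ in the operator norm controls all of its eigenvalues and quadratic forms at once.
A few long vectors suffice to make $f$ heavy-tailed, and $\tr(\Sigma)/\|\Sigma\|$ is often far smaller than $d$.
\end{example}

Suppose that $\|f(x)\|\leq1$ for all $x$ and, as is customary, that $\delta\leq\eps$.
The matrix Chernoff bound \cite{AW} shows that a constant multiple of
\[ N_\ast:=\frac{1}{\eps^2}\log\Big(\frac d\delta\Big) \]
independent points is enough.
The task of reducing the randomness was raised by Wigderson and Xiao \cite{WX05,WX08}.
A probabilistic argument shows that $m+O(\log(d/\delta))$ bits suffice \cite[Proposition 4]{XZ}, but every explicit sampler so far loses in one of the two resources.
The best available bounds are due to Cheng and Wu \cite{CW}, who obtain
\begin{align*}
\text{either}\quad N&=O_\alpha(N_\ast^{1+\alpha}) &&\text{and}\quad R=m+O_\alpha(\log(d/\delta)),\\
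\text{or}\quad N&=O(N_\ast) &&\text{and}\quad R=m+O(\log(d/\delta)\log N_\ast),
\end{align*}
where $\alpha>0$ is any constant.
These samplers return the average of the queried values.
In contrast with the scalar case, the freedom to return something else has not helped: when reviewing the earlier constructions, Xun and Zuckerman \cite[Section 1.2]{XZ} pointed out that nothing better was known for non-averaging matrix samplers.

\vspace{0.5em}
\emph{Our contribution} is to close this gap.
We construct an efficient sampler with
\[ N=O(N_\ast)\quad\text{and}\quad R=m+O(\log(d/\delta)), \]
and we show that neither bound can be improved by more than a constant factor, however the estimate is formed.
Boundedness of $f$ turns out to be unnecessary, and so does any dependence on $d$.
If $f$ has matrix variance $v$, intrinsic dimension $r$ and weak variance $\sigma^2$ (see Assumption \ref{ass:variance}), then
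\[ N\lesssim\frac{v\log(2r)+\sigma^2\log(1/\delta)}{\eps^2}+\log\Big(\frac1\delta\Big)
\quad\text{and}\quad R=m+O\Big(\log\Big(\frac{rv}{\delta\eps^2}\Big)\Big) \]
suffice for an explicit sampler.

\begin{remark}
\label{rem:averaging}
Our samplers are not averaging samplers.
Whether an explicit \emph{averaging} sampler can be optimal in both resources is open already for $d=1$; see \cite[Open Problem 4.24]{Vad} and \cite{XZ}.
We do not resolve that question.
\end{remark}

\noindent
{\bf Plan of the article.}
Section \ref{sec:main} explains why the usual medians fail, states the lower and upper bounds, and describes the procedure and the related work.
Section \ref{sec:applications} treats vectors and Example \ref{ex:cov}.
The main technical ingredient, a dimension-free uniform estimate for quadratic forms along an expander walk, is established in Section \ref{sec:forms}.
The upper bounds are proved in Section \ref{sec:proof.main} and the lower bounds in Section \ref{sec:proof.lower}.
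We end with two remarks in Section \ref{sec:concluding}.

\section{Main results}
\label{sec:main}

We write $\Herm_d$ for the Hermitian $(d\times d)$-matrices, $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm and $|\cdot|$ for the Euclidean norm.
Logarithms are natural unless a base is indicated, and $C$ denotes an absolute constant whose value may change between statements.

\subsection{Difficulties caused by limited independence}
\label{sec:difficulties}

The scalar sampler of \cite{BGG} works in two stages.
A \emph{block} of $b=O(\eps^{-2})$ pairwise independent points has an average that is $\eps$-close to $M$ with probability $0.9$.
The seeds of $n=O(\log(1/\delta))$ blocks are then taken along a random walk on an expander graph.
With probability $1-\delta$ most blocks are accurate, and in that case so is their median.

There are two obvious ways to carry this over to matrices.
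The first is to take the median of each entry.
To deduce accuracy $\eps$ in the operator norm one then asks for accuracy $\eps/d$ in every entry, which multiplies $N$ by $d^2$.

The second is to use a median in a normed space, as in \cite{NY,Min15}.
Its analysis requires that most blocks are accurate in norm, and it can happen that \emph{none} of them is.
Indeed, let $(I_s)_{s\in\Sd}$ be all the possible blocks, assume that $b\leq2^{m-1}$, and let $f(x)$ be the diagonal matrix with entries $(1_{\{x\in I_s\}})_{s\in\Sd}$.
The $s$-th entry of the average over $I_s$ equals $1$, whereas the $s$-th entry of $M$ is at most $\frac12$.
Since the blocks have short seeds, $\log d=\log|\Sd|$ is only $O(m)$ here.

In this example each block is wrong in its own direction, while every fixed direction is served well by most blocks.
For diagonal matrices a union bound over the $d$ coordinates exploits this.
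In general there is a continuum of directions, and a union bound over a net would require $n$ to be of order $d$.
The standard way around a union bound relies on symmetrization and on the bounded differences inequality \cite{LMa,LMb}.
Both arguments use the independence of the blocks, which we cannot afford.

\subsection{What to expect from an optimal sampler}
\label{sec:benchmark}

The next theorem sets the benchmark for bounded functions.
It places no restriction on how $\widehat M$ is computed.

\begin{theorem}[Lower bounds]
\label{thm:lower}
Let $\eps,\delta\in(0,\frac14]$, and consider a sampler that is $(\eps,\delta)$-accurate for every $f\colon\X\to\Herm_d$ with $\|f(x)\|\leq1$ for all $x$.
\begin{enumerate}[(a)]
\item If $2^m\geq2N_\ast$, then $N\geq\frac{1}{8\eps^2}\log\big(\frac{d}{16\delta}\big)$.
\item If $N\leq2^{m-1}$, then $R\geq m+\log_2\big(\frac{d}{\delta N}\big)-3$.
\end{enumerate}
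\end{theorem}

In particular, $R\geq\frac m2+\log_2(d/\delta)-3$ whenever $m\geq2$ and $N\leq2^{m/2}$.

For a finer benchmark one has to look at the covariance structure of $f$.

\begin{assumption}[Variance]
\label{ass:variance}
The function $f$ takes values in $\Herm_d$.
Setting $V:=\E[(f-M)^2]$, the numbers $v>0$, $r\geq1$ and $\sigma^2\in[0,v]$ satisfy
\[ \|V\|\leq v,\qquad \tr(V)\leq rv,\qquad \sup_{|u|=1}\E\big[\langle(f-M)u,u\rangle^2\big]\leq\sigma^2 . \]
\end{assumption}

Once $\|V\|\leq v$, the choices $r=d$ and $\sigma^2=v$ are always admissible.
If the queried values were independent Gaussian matrices with the mean and covariance of $f$, the noncommutative Khintchine inequality and Gaussian concentration would bound the error of their average by
\begin{equation}
\label{eq:gaussian}
C\sqrt{\frac{v\log(2r)+\sigma^2\log(1/\delta)}{N}}
\end{equation}
with probability $1-\delta$.
We shall take \eqref{eq:gaussian} as our target.

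\begin{remark}
\label{rem:dilation}
The restriction to Hermitian values is harmless.
A function $g$ with values in $\C^{d_1\times d_2}$ may be replaced by its dilation $f=\big(\begin{smallmatrix}0&g\\ g^\ast&0\end{smallmatrix}\big)$.
If $\widehat M$ is $\eps$-close to $\E[f]$, then its upper right corner is $\eps$-close to $\E[g]$.
\end{remark}

\subsection{Recovering the optimal rates without independence}
\label{sec:results}

\begin{theorem}[Optimal sampling in polynomial time]
\label{thm:efficient}
Let $v>0$, $r\geq1$, $\eps\in(0,\sqrt v\,]$ and $\delta\in(0,\frac12]$.
There is an efficient sampler with
\[ N\leq C\frac{v}{\eps^2}\log\Big(\frac r\delta\Big)
\quad\text{and}\quad
R\leq m+C\log\Big(\frac{rv}{\delta\eps^2}\Big) \]
that is $(\eps,\delta)$-accurate for every $f$ satisfying Assumption \ref{ass:variance}.
\end{theorem}

If $f$ is the dilation of a $(d\times d)$-matrix of norm at most one, then $V\preceq\E[f^2]\preceq\Id$.
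Taking $v=1$ and $r=2d$ gives the result announced in the introduction.

\begin{corollary}[Bounded matrices]
\label{cor:bounded}
Let $\eps,\delta\in(0,\frac12]$.
There is an efficient sampler with
\[ N\leq\frac{C}{\eps^2}\log\Big(\frac d\delta\Big)
\quad\text{and}\quad
R\leq m+C\log\Big(\frac{d}{\eps\delta}\Big) \]
that is $(\eps,\delta)$-accurate for every $f\colon\X\to\C^{d\times d}$ with $\|f(x)\|\leq1$ for all $x$.
\end{corollary}

For $\delta\leq\eps$ this reads $R=m+O(\log(d/\delta))$.
The bound $R=O(m+\log(d/\delta))$ holds for all $\eps$ and $\delta$, because one may query all of $\X$ when $\eps^{-2}\geq2^m$.

In Theorem \ref{thm:efficient} the term $\log(1/\delta)$ is multiplied by $v$.
Our second result replaces $v$ by $\sigma^2$ and thereby reaches \eqref{eq:gaussian}.

\begin{theorem}[Gaussian rate]
\label{thm:gaussian}
Let $v>0$, $r\geq1$, $\sigma^2\in[0,v]$, $\eps\in(0,\sqrt v\,]$ and $\delta\in(0,\frac12]$.
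There is an explicit sampler with
\[ N\leq C\Big(\frac{v\log(2r)}{\eps^2}+\Big(1+\frac{\sigma^2}{\eps^2}\Big)\log\Big(\frac1\delta\Big)\Big)
\quad\text{and}\quad
R\leq m+C\log\Big(\frac{rv}{\delta\eps^2}\Big) \]
that is $(\eps,\delta)$-accurate for every $f$ satisfying Assumption \ref{ass:variance}.
\end{theorem}

\begin{quote}
In Example \ref{ex:cov}, suppose that $\Sigma=\Id$ and that the one-dimensional marginals have bounded fourth moments.
We shall see in Section \ref{sec:applications} that $v\lesssim d$ and $\sigma^2\lesssim1$.
The number of queries spent on the confidence level is therefore smaller in Theorem \ref{thm:gaussian} than in Theorem \ref{thm:efficient} by a factor of order $d$.
\end{quote}

\subsection{The procedure}
\label{sec:procedure}

We use the following standard fact, which follows from \cite{GG} by taking powers (see also \cite[Chapter 4]{Vad}).
There is an integer $a\geq1$ such that, for every $k\geq1$, there is a $2^a$-regular undirected multigraph $\Gamma_k$ on $\{0,1\}^k$ whose transition matrix has norm at most $\frac12$ on the functions of mean zero, and in which neighbours are computed in time polynomial in $k$.

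Both samplers select their points in the same way.
The parameters are the number of blocks $n$ and the block size $b=2^h$, where $h\geq1$.

\begin{enumerate}[(Step 1)]
\item
Identify $\{0,1\}^{ah}$ with the field $\mathbb F$ of that cardinality, and fix distinct elements $e_1,\dots,e_b\in\mathbb F$.
For $x\in\X$ and $y\in\mathbb F$, let $x[y]$ be the endpoint of the walk of length $h$ in $\Gamma_m$ that starts at $x$ and follows the edge labels $y$.
Set $\Sd:=\X\times\mathbb F\times\mathbb F$ and
\[ Y(s):=\frac1b\sum_{i=1}^bf\big(x[y+y'e_i]\big)\quad\text{for }s=(x,y,y')\in\Sd. \]
\item
Let $s_1,\dots,s_n$ be a random walk in the graph $\Gamma_{m+2ah}$ on $\Sd$, with $s_1$ uniformly distributed.
Compute the block averages $Y_j:=Y(s_j)$.
\end{enumerate}

\noindent
The cost of these two steps is
\begin{equation}
\label{eq:cost}
N=bn\quad\text{and}\quad R=m+2a\log_2(b)+a(n-1).
\end{equation}
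The sampler of Theorem \ref{thm:efficient} then returns a median with respect to the \emph{trace} norm, although its error is measured in the operator norm.
For diagonal matrices this amounts to taking a median in each coordinate.

\begin{enumerate}[(Step 1)]
\setcounter{enumi}{2}
\item
Return any $\widehat M\in\Herm_d$ that minimizes
\[ \Phi(B):=\frac1n\sum_{j=1}^n\|Y_j-B\|_1 \]
over $B\in\Herm_d$ up to an additive error of $\frac\eps4$.
\end{enumerate}

For $Z\in\Herm_d$ and $\tau>0$, denote by $P_\tau(Z)$ the spectral projection of $Z$ onto the eigenvalues of modulus larger than $\tau$.
The range of $P_\tau(Y_j-M)$ consists of the directions in which the $j$-th block is wrong.
Step 3 succeeds as soon as these subspaces are well spread out.

\begin{proposition}[The median]
\label{prop:median}
Let $Y_1,\dots,Y_n,M\in\Herm_d$ satisfy
\begin{equation}
\label{eq:spread}
\frac1n\sum_{j=1}^nP_{\eps/20}(Y_j-M)\preceq\frac{1}{100}\Id .
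\end{equation}
Then every $\widehat M$ as in Step 3 satisfies $\|\widehat M-M\|\leq\eps$.
\end{proposition}

The sampler of Theorem \ref{thm:gaussian} uses smaller blocks, for which \eqref{eq:spread} need not hold.
It replaces Step 3 by a vote in every direction.
For a tuning parameter $\rho\in(0,\frac1{32}]$, consider the resolvent
\[ T(Z):=\Big(\Id-\frac{4\rho\,\mathrm i}{\eps}Z\Big)^{-1}\quad\text{for }Z\in\Herm_d, \]
which has norm at most one however large $Z$ is.

\begin{enumerate}[(Step 1$'$)]
\setcounter{enumi}{2}
\item
Say that the $j$-th block \emph{votes for $B\in\Herm_d$ in the direction $u$} if
\[ \big|1-\langle T(Y_j-B)u,u\rangle\big|\leq\rho . \]
Call $B$ a \emph{winner} if it receives more than $\frac n2$ votes in the direction of every unit vector $u$.
Return any winner, or $0$ if there is none.
\end{enumerate}

\begin{proposition}[The vote]
\label{prop:vote}
Any two winners $B$ and $B'$ satisfy $\|B-B'\|\leq\eps$.
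\end{proposition}

Both propositions are deterministic.
The main work lies in showing that, with high probability, \eqref{eq:spread} holds in the first case and $M$ is a winner in the second.
These two facts will follow from a single estimate, Theorem \ref{thm:forms}.

\subsection{Related literature}
\label{sec:literature}

We refer to \cite{Gol,Vad} for the theory of scalar samplers.
Steps 1 and 2 are not new: they combine pairwise independence \cite{CG}, neighbourhoods in an expander \cite{GW}, and the walk over seeds from \cite{BGG}.
What is new is that these queries suffice for matrices.
The proofs of the lower bounds are direct product versions of the scalar arguments, cf.\ \cite{CEG}.
For strong averaging matrix samplers, lower bounds of the same kind appear in \cite{CW}.

The expander Chernoff bound for matrices was conjectured by Wigderson and Xiao and proved by Garg, Lee, Song and Srivastava \cite{GLSS}.
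Used directly, it gives a sampler with $O(N_\ast)$ queries and $m+O(N_\ast)$ bits.
It is an essential ingredient here too, but we only apply it at constant accuracy.
Xun and Zuckerman \cite{XZ} reduced the number of bits to $m+O(\log(1/\delta)+\log(d/\eps)\log\log d)$ at the price of $N_\ast^{1+\alpha}$ queries.
Cheng and Wu \cite{CW} obtained the two bounds quoted in Section \ref{sec:intro} by relating averaging matrix samplers to quantum-proof extractors.
All these results concern bounded functions and involve the ambient dimension.

For \emph{independent} heavy-tailed samples much more is known.
The median of means goes back to Nemirovsky and Yudin \cite{NY}, and geometric medians in Banach spaces were analysed by Minsker \cite{Min15}.
Minsker \cite{Min18} used spectral truncation to estimate the mean of a random matrix under a variance bound, with a sample size as in Theorem \ref{thm:efficient}.
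Lugosi and Mendelson \cite{LMa} found the first sub-Gaussian estimator for vectors.
The idea of asking for a majority in every direction, which underlies Step 3$'$, is from their work \cite{LMb} on general norms.

The proof of Theorem \ref{thm:forms} borrows two further devices.
One is to linearize a polynomial on the symmetric subspace, as is common in quantum information theory \cite{Har}.
The other is to remove the dimension by auxiliary Gaussian randomness that appears only in the analysis.
This is in the spirit of the random projections of Arriaga and Vempala \cite{AV} and of the PAC-Bayesian bounds of Catoni and Giulini \cite{CaG}.

\section{Applications}
\label{sec:applications}

\subsection{Multivariate mean estimation}

\begin{corollary}[Vectors]
\label{cor:vectors}
Let $0\leq\sigma^2\leq v$, $\eps\in(0,\sqrt v\,]$ and $\delta\in(0,\frac12]$.
There is an explicit sampler with
\[ N\leq C\Big(\frac{v}{\eps^2}+\Big(1+\frac{\sigma^2}{\eps^2}\Big)\log\Big(\frac1\delta\Big)\Big)
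\quad\text{and}\quad
R\leq m+C\log\Big(\frac{v}{\delta\eps^2}\Big) \]
that is $(\eps,\delta)$-accurate in the Euclidean norm for every $g\colon\X\to\C^d$ whose covariance matrix $\Sigma$ satisfies $\tr(\Sigma)\leq v$ and $\|\Sigma\|\leq\sigma^2$.
\end{corollary}

This is the sample size of \cite{LMa}, where the $N$ points are independent and hence cost $mN$ bits.

\begin{proof}
Regard $g$ as a $(d\times1)$-matrix and let $f$ be its dilation.
Then $V$ is block diagonal with blocks $\Sigma$ and $\tr(\Sigma)$, so that $\|V\|\leq v$ and $\tr(V)\leq2v$.
For a unit vector $u=(u_1,u_2)\in\C^d\times\C$,
\[ \E\big[\langle(f-M)u,u\rangle^2\big]\leq4|u_2|^2\langle\Sigma u_1,u_1\rangle\leq\sigma^2 . \]
Apply Theorem \ref{thm:gaussian} with $r=2$.
\end{proof}

\subsection{Covariance estimation}

We return to Example \ref{ex:cov}, and assume that $\Sigma\neq0$ and
\begin{equation}
\label{eq:kurtosis}
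\E\big[|\langle a_x,u\rangle|^4\big]\leq L\,\langle\Sigma u,u\rangle^2\quad\text{for all }u\in\C^d .
\end{equation}

\begin{corollary}[Second moment matrices]
\label{cor:cov}
Let $\gamma,\delta\in(0,\frac12]$ and set $r:=\tr(\Sigma)/\|\Sigma\|$.
Given $L$, $r$ and $\|\Sigma\|$, there is an explicit sampler with
\[ N\leq\frac{CL}{\gamma^2}\Big(r\log(2r)+\log\Big(\frac1\delta\Big)\Big)
\quad\text{and}\quad
R\leq m+C\log\Big(\frac{Lr}{\gamma\delta}\Big) \]
whose output satisfies $\|\widehat\Sigma-\Sigma\|\leq\gamma\|\Sigma\|$ with probability at least $1-\delta$.
\end{corollary}

For independent samples, this sample size was obtained by Mendelson and Zhivotovskiy \cite{MZ}.
In that setting the factor $\log(2r)$ was later removed \cite{AZ}.

\begin{proof}
The Cauchy--Schwarz inequality and \eqref{eq:kurtosis}, applied to each coordinate of $a_x$, give
\[ \langle Vu,u\rangle\leq\E\big[|a_x|^2|\langle a_x,u\rangle|^2\big]\leq L\tr(\Sigma)\langle\Sigma u,u\rangle . \]
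Hence Assumption \ref{ass:variance} holds with $v=Lr\|\Sigma\|^2$, the stated $r$, and $\sigma^2=L\|\Sigma\|^2$.
Note that $L\geq1$ and apply Theorem \ref{thm:gaussian} with $\eps=\gamma\|\Sigma\|$.
\end{proof}

\section{On quadratic forms along an expander walk}
\label{sec:forms}

Throughout this section, $\Sd$ is the vertex set of a finite regular undirected multigraph whose transition matrix has norm at most $\frac12$ on the functions of mean zero, and $s_1,\dots,s_n$ is a stationary random walk on it.
The symbol $\E$ refers to a uniformly distributed vertex.

Call a square matrix $K$ \emph{admissible} if $\|\Id+K\|\leq1$, that is, if
\begin{equation}
\label{eq:admissible}
K+K^\ast+K^\ast K\preceq0 .
\end{equation}
In that case $K^\ast$ is admissible too, and therefore
\begin{equation}
\label{eq:dissipative}
\max\{|Ku|^2,|K^\ast u|^2\}\leq2|\langle Ku,u\rangle|\quad\text{for every vector }u.
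\end{equation}

\begin{theorem}
\label{thm:forms}
For every $\eta\in(0,1)$ there is a constant $C_\eta\geq1$ with the following property.
Let $G\geq1$ be an integer, let $r\geq1$, and let $K\colon\Sd\to\C^{d\times d}$ take admissible values.
Assume that
\begin{enumerate}[(a)]
\item $\E[\rank(K)]\leq rG$ and $\E[\|K\|_1]\leq r$,
\item $\E[|\langle Ku,u\rangle|]\leq\frac1G$ for every unit vector $u$,
\item $n\geq C_\eta G\log(2r)$.
\end{enumerate}
Then, outside an event of probability $\exp(-n/C_\eta)$ at most, all unit vectors $u$ satisfy
\[ \Big|\Big\{j:|\langle K(s_j)u,u\rangle|>\frac{C_\eta}{G}\Big\}\Big|<\eta n . \]
\end{theorem}

For one fixed $u$ the conclusion follows from Markov's inequality and the scalar expander Chernoff bound.
The content of the theorem is its uniformity in $u$, at a price which is linear in $G$ and free of $d$.

The proof has two parts.
First, a polynomial of degree $G$ detects whether a quadratic form exceeds a multiple of $1/G$, and this polynomial is itself a bounded quadratic form on a space of symmetric tensors.
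Second, a random projection reduces the dimension from $d$ to a multiple of $rG$, after which that space has dimension only $(2r)^{O(G)}$.

We rely on the matrix expander Chernoff bound in the following form, which results from applying \cite[Theorem 1.2]{GLSS} to $\frac12(H-\E[H])$.

\begin{lemma}[Garg, Lee, Song and Srivastava]
\label{lem:GLSS}
There is an absolute constant $c_0>0$ such that, for every $H\colon\Sd\to\Herm_{k}$ with $\|H(s)\|\leq1$ for all $s$, and every $\kappa\in(0,1)$,
\[ \P\Big[\lambda_{\max}\Big(\frac1n\sum_{j=1}^nH(s_j)-\E[H]\Big)>\kappa\Big]\leq k^2\exp(-c_0\kappa^2n). \]
\end{lemma}

The polynomial in question is
\[ \varphi(z):=1-\frac1G\sum_{k=1}^G\re\big((1+z)^k\big)\quad\text{for }z\in\C\text{ with }|1+z|\leq1 . \]

\begin{lemma}
\label{lem:phi}
We have $0\leq\varphi(z)\leq\min\{2,G|z|\}$.
If $|z|\geq\frac4G$, then $\varphi(z)\geq\frac12$.
\end{lemma}
\begin{proof}
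The first claim follows from $|(1+z)^k|\leq1$ and $|1-(1+z)^k|\leq k|z|$.
For the second, sum the geometric series to see that $|\sum_{k=1}^G(1+z)^k|\leq2/|z|$.
\end{proof}

\begin{lemma}
\label{lem:tensor}
Let $K\colon\Sd\to\C^{D\times D}$ take admissible values and set
\[ \Psi(K):=\sup_{w\in\C^D,\,|w|\leq1}\Big(\frac1n\sum_{j=1}^n\varphi(\langle K(s_j)w,w\rangle)-\E[\varphi(\langle Kw,w\rangle)]\Big). \]
Then, for every $\kappa\in(0,1)$,
\[ \P[\Psi(K)>\kappa]\leq\binom{D+G+1}{G}^2\exp(-c_0\kappa^2n). \]
\end{lemma}
\begin{proof}
Consider the contraction $U(s):=(\Id+K(s))\oplus1$ on $\C^{D+1}$.
For $|w|\leq1$, the unit vector $\bar w:=(w,\sqrt{1-|w|^2})$ satisfies
\[ \langle U(s)\bar w,\bar w\rangle=1+\langle K(s)w,w\rangle . \]
In particular, $\langle K(s)w,w\rangle$ lies in the domain of $\varphi$.

Let $\mathcal F$ be the orthogonal sum, over $k=1,\dots,G$, of the spaces of symmetric tensors in $(\C^{D+1})^{\otimes k}$.
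Its dimension is $\binom{D+G+1}{G}-1$.
The operator
\[ \widehat U(s):=U(s)\oplus U(s)^{\otimes2}\oplus\dots\oplus U(s)^{\otimes G} \]
is a contraction of $\mathcal F$, and $\widehat w:=G^{-1/2}(\bar w,\bar w^{\otimes2},\dots,\bar w^{\otimes G})$ is a unit vector of $\mathcal F$.
With $H(s):=-\frac12(\widehat U(s)+\widehat U(s)^\ast)$ we have
\[ \varphi(\langle K(s)w,w\rangle)=1+\langle H(s)\widehat w,\widehat w\rangle . \]
Thus $\Psi(K)\leq\lambda_{\max}(\frac1n\sum_jH(s_j)-\E[H])$, and Lemma \ref{lem:GLSS} applies.
\end{proof}

We turn to the random projection.
Fix a number $A\geq20$ and an integer $D\geq1$.
Let $\Pi$ be a $(D\times d)$-matrix, independent of the walk, whose entries are independent real Gaussian variables with mean zero and variance $1/D$.
We write $\P_\Pi$ and $\E_\Pi$ for probability and expectation with respect to $\Pi$.
For an admissible $(d\times d)$-matrix $K$ and a unit vector $u\in\C^d$, set
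\[ K^\Pi:=\begin{cases}A^{-2}\,\Pi K\Pi^\ast&\text{if }|\Pi y|\leq A|y|\text{ for all $y$ in the range of $K$},\\0&\text{otherwise},\end{cases} \]
and let $u^\Pi:=A^{-1}\Pi u$ if $|\Pi u|\leq A$ and $u^\Pi:=0$ otherwise.
Note that $|u^\Pi|\leq1$ and that $K^\Pi$ does not depend on $u$.

\begin{lemma}
\label{lem:projection}
Set $q:=|\langle Ku,u\rangle|$ and $z:=\langle K^\Pi u^\Pi,u^\Pi\rangle$.
\begin{enumerate}[(i)]
\item The matrix $K^\Pi$ is admissible.
\item We have $\E_\Pi[|z|]\leq A^{-4}\big(q+4\sqrt{q/D}+2\|K\|_1/D\big)$.
\item If $2\rank(K)\leq D$ and $qD\geq16A^4\max\{1,\|K\|_1\}$, then
\[ \P_\Pi\Big[|z|\geq\frac{q}{2A^4}\Big]\geq\frac12 . \]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The zero matrix is admissible.
In the other case $K^\ast\Pi^\ast\Pi K\preceq A^2K^\ast K$, and so \eqref{eq:admissible} gives
\[ K^\Pi+(K^\Pi)^\ast+(K^\Pi)^\ast K^\Pi=A^{-2}\,\Pi\big(K+K^\ast+A^{-2}K^\ast\Pi^\ast\Pi K\big)\Pi^\ast\preceq0 . \]

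(ii) Write $\Pi^\ast\Pi u=u+\zeta$.
For $y\in\C^d$, the variable $\langle\Pi u,\Pi y\rangle$ is the average of $D$ independent copies of $X_u\overline{X_y}$, where $X_y:=\langle y,g\rangle$ and $g$ is a standard Gaussian vector in $\mathbb R^d$.
This product has mean $\langle u,y\rangle$.
By Wick's formula, its variance is $|u|^2|y|^2+|\E_g[X_uX_y]|^2\leq2|y|^2$.
Hence
\begin{equation}
\label{eq:zeta}
\E_\Pi\big[|\langle\zeta,y\rangle|^2\big]\leq\frac{2|y|^2}{D}\quad\text{for all }y\in\C^d .
\end{equation}
Consider the error
\[ \mathcal E:=|\langle K(u+\zeta),u+\zeta\rangle-\langle Ku,u\rangle|\leq|\langle Ku,\zeta\rangle|+|\langle\zeta,K^\ast u\rangle|+|\langle K\zeta,\zeta\rangle| . \]
By \eqref{eq:zeta} and \eqref{eq:dissipative}, each of the first two terms has expectation at most $2\sqrt{q/D}$.
For the third, insert the singular value decomposition of $K$ and use the Cauchy--Schwarz inequality and \eqref{eq:zeta} on each summand.
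This yields
\begin{equation}
\label{eq:error}
\E_\Pi[\mathcal E]\leq4\sqrt{\frac qD}+\frac{2\|K\|_1}{D}.
\end{equation}
Now $z=A^{-4}\langle K(u+\zeta),u+\zeta\rangle$, unless one of the two conditions in the definitions of $K^\Pi$ and $u^\Pi$ fails, in which case $z=0$.
Thus $|z|\leq A^{-4}(q+\mathcal E)$, which proves (ii).

(iii) By \eqref{eq:error} and the assumption, $\E_\Pi[\mathcal E]\leq(A^{-2}+\frac18A^{-4})q\leq2A^{-2}q$, and therefore $\P_\Pi[\mathcal E>\frac q2]\leq4A^{-2}$.
Since $\E_\Pi[|\Pi u|^2]=1$, the condition on $u$ fails with probability at most $A^{-2}$.
Finally, the range of $K$ lies in the complexification of a real subspace of dimension $k\leq2\rank(K)\leq D$.
The expected norm of $\Pi$ on that subspace is at most $1+\sqrt{k/D}\leq2$, see \cite[Theorem II.13]{DS}.
So the condition on $K$ fails with probability at most $2/A$.
The three probabilities add up to less than $\frac12$, and outside these events $|z|\geq A^{-4}(q-\mathcal E)\geq q/(2A^4)$.
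\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Set $A:=20/\eta$ and $D:=\lceil2ArG\rceil$.
We first define two events that depend only on the walk.

Call $s\in\Sd$ \emph{regular} if $\rank(K(s))\leq ArG$ and $\|K(s)\|_1\leq Ar$.
By (a), the proportion of vertices that are not regular is at most $2/A$.
Let $\Omega_1$ be the event that $s_j$ fails to be regular for at most $3n/A$ indices $j$.
Lemma \ref{lem:GLSS} with $k=1$ shows that $\P[\Omega_1^c]\leq\exp(-c_0n/A^2)$.

For every value of $\Pi$, the function $s\mapsto K(s)^\Pi$ takes admissible values.
Lemma \ref{lem:tensor} gives
\[ \P\Big[\Psi(K^\Pi)>\frac1A\Big]\leq p:=\binom{D+G+1}{G}^2\exp\Big(-\frac{c_0n}{A^2}\Big). \]
Let $\Omega_2$ be the event that $\P_\Pi[\Psi(K^\Pi)>\frac1A]\leq\frac1A$.
By Fubini's theorem and Markov's inequality, $\P[\Omega_2^c]\leq Ap$.
As $\Psi\leq2$, we have
\begin{equation}
\label{eq:Psi}
\E_\Pi[\Psi(K^\Pi)]\leq\frac3A\quad\text{on }\Omega_2 .
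\end{equation}
Moreover, $\binom{D+G+1}{G}\leq(e(2Ar+3))^G$.
If $C_\eta$ is large enough in terms of $A$, it follows from (c) that
\[ \P[\Omega_1^c\cup\Omega_2^c]\leq(A+1)p\leq\exp\Big(-\frac{n}{C_\eta}\Big). \]

Now fix a walk in $\Omega_1\cap\Omega_2$ and an arbitrary unit vector $u$.
The vector may depend on the walk, but it does not depend on $\Pi$.
Put $z(s):=\langle K(s)^\Pi u^\Pi,u^\Pi\rangle$.
By Lemma \ref{lem:phi}, Lemma \ref{lem:projection} (ii), Jensen's inequality and the assumptions (a) and (b),
\[ \E_\Pi\E[\varphi(z)]\leq\frac{G}{A^4}\Big(\frac1G+\frac{4}{\sqrt{GD}}+\frac{2r}{D}\Big)\leq\frac{7}{A^4}\leq\frac1A . \]
Taking $w=u^\Pi$ in the definition of $\Psi(K^\Pi)$ and using \eqref{eq:Psi}, we obtain
\begin{equation}
\label{eq:average}
\frac1n\sum_{j=1}^n\E_\Pi[\varphi(z(s_j))]\leq\frac4A .
\end{equation}

Let $J$ be the set of those $j$ for which $s_j$ is regular and $q_j:=|\langle K(s_j)u,u\rangle|$ exceeds $8A^4/G$.
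For $j\in J$ we have $2\rank(K(s_j))\leq D$ and
\[ q_jD\geq16A^5r\geq16A^4\max\{1,\|K(s_j)\|_1\}. \]
By Lemma \ref{lem:projection} (iii), $|z(s_j)|\geq4/G$ with $\P_\Pi$-probability at least $\frac12$.
Lemma \ref{lem:phi} then gives $\E_\Pi[\varphi(z(s_j))]\geq\frac14$.
All terms in \eqref{eq:average} are nonnegative, so $|J|\leq16n/A$.
Adding the indices that are not regular, at most $19n/A<\eta n$ indices satisfy $q_j>8A^4/G$.
It remains to take $C_\eta\geq8A^4$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proof.main}

Throughout this section $f$ satisfies Assumption \ref{ass:variance}, and
\[ Z(s):=Y(s)-M\quad\text{for }s\in\Sd \]
denotes the error of a block.
The only information we need on a single block is its second moments.

\begin{lemma}
\label{lem:block}
We have $\E[Z^2]\preceq\frac2bV$, and $\E[\langle Zu,u\rangle^2]\leq\frac2b\sigma^2$ for every unit vector $u$.
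\end{lemma}
\begin{proof}
Let $g$ be a function on $\X$ with mean zero and values in a Euclidean space, and let $W$ be the $h$-th power of the transition matrix of $\Gamma_m$.
Given $x$, the labels $y+y'e_i$ are uniform and pairwise independent.
Hence the vectors $g(x[y+y'e_i])$ are pairwise independent, with mean $Wg(x)$ and second moment $W|g|^2(x)$.
The norm of $W$ on functions of mean zero is at most $2^{-h}=1/b$, and so
\[ \E\Big[\Big|\frac1b\sum_{i=1}^bg(x[y+y'e_i])\Big|^2\Big]\leq\E[|Wg|^2]+\frac1b\E[|g|^2]\leq\frac2b\E[|g|^2]. \]
Apply this to $g=(f-M)u$ and to $g=\langle(f-M)u,u\rangle$.
\end{proof}

\subsection{The efficient sampler}

\begin{proof}[Proof of Proposition \ref{prop:median}]
Set $\tau:=\eps/20$ and $\lambda:=\|\widehat M-M\|$, and suppose that $\lambda>\eps$.
Changing the signs of all matrices if necessary, there is a unit vector $u$ with $(\widehat M-M)u=\lambda u$.
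We compare $\widehat M$ with
\[ B:=\widehat M-\frac\lambda2uu^\ast . \]
The matrix $\Delta:=B-M-\frac\lambda2\Id$ satisfies $\Delta u=0$ and $\|\Delta\|\leq\frac32\lambda$.

Fix $j$, and write $P_j:=P_\tau(Y_j-M)$ and $u_j:=u-P_ju$.
Then $|(Y_j-M)u_j|\leq\tau$, and therefore
\[ \Big|\Big(B-Y_j-\frac\lambda2\Id\Big)u_j\Big|=|\Delta P_ju+(Y_j-M)u_j|\leq\frac32\lambda|P_ju|+\tau . \]
Let $Q_j$ be the spectral projection of $B-Y_j$ onto $(-\infty,0]$.
On its range, the eigenvalues of $B-Y_j-\frac\lambda2\Id$ have modulus at least $\frac\lambda2$.
It follows that $|Q_ju_j|\leq3|P_ju|+2\tau/\lambda$, and hence
\[ |Q_ju|\leq4|P_ju|+\frac1{10}. \]
By \eqref{eq:spread} and the triangle inequality in $\ell_2$,
\begin{equation}
\label{eq:Q}
\Big(\frac1n\sum_{j=1}^n|Q_ju|^2\Big)^{\frac12}\leq\frac4{10}+\frac1{10}=\frac12 .
\end{equation}
The matrix $\Id-2Q_j$ has norm one, and $\tr((\Id-2Q_j)(B-Y_j))=\|B-Y_j\|_1$.
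Thus
\[ \|\widehat M-Y_j\|_1\geq\tr\big((\Id-2Q_j)(\widehat M-Y_j)\big)=\|B-Y_j\|_1+\frac\lambda2\big(1-2|Q_ju|^2\big). \]
Averaging over $j$ and using \eqref{eq:Q} gives $\Phi(\widehat M)\geq\Phi(B)+\frac\lambda4>\Phi(B)+\frac\eps4$.
This contradicts the choice of $\widehat M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:efficient}]
Let $\eta:=\frac1{200}$, $G:=\lceil200C_\eta\rceil$ and $\tau:=\eps/20$.
Let $b\geq2$ be the smallest power of two with $b\tau^2\geq2Gv$, and set
\[ n:=\big\lceil C_\eta G\log(2r)+C_\eta\log(1/\delta)\big\rceil . \]
Since $G$ is an absolute constant, \eqref{eq:cost} gives the stated bounds on $N$ and $R$.

We apply Theorem \ref{thm:forms} to $K(s):=-P_\tau(Z(s))$, which is admissible.
As $P_\tau(Z)\preceq Z^2/\tau^2$, Lemma \ref{lem:block} shows that
\[ \E[P_\tau(Z)]\preceq\frac{V}{Gv}. \]
This proves (b).
Taking traces, $\E[\rank(K)]=\E[\|K\|_1]\leq r/G$, which proves (a).
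Hence, with probability at least $1-\delta$, every unit vector $u$ satisfies
\[ \frac1n\sum_{j=1}^n\langle P_\tau(Y_j-M)u,u\rangle\leq\eta+\frac{C_\eta}{G}\leq\frac1{100}. \]
That is \eqref{eq:spread}, and Proposition \ref{prop:median} yields $\|\widehat M-M\|\leq\eps$.

Steps 1 and 2 clearly run in polynomial time.
In Step 3, $\Phi$ is convex and $1$-Lipschitz in the trace norm, it can be evaluated to any accuracy in polynomial time, and its minimizers satisfy $\|B\|_1\leq2\Phi(0)$.
For matrices with rational entries, the ellipsoid method \cite{GLS} therefore finds $\widehat M$ in time polynomial in the size of the input and in $\log(2+1/\eps)$.
\end{proof}

\subsection{The Gaussian rate}

Set $\theta:=4\rho/\eps$, so that $T(Z)=(\Id-\mathrm i\theta Z)^{-1}$.

\begin{proof}[Proof of Proposition \ref{prop:vote}]
Let $\Delta:=B'-B$ and choose a unit vector $u$ with $|\langle\Delta u,u\rangle|=\|\Delta\|$.
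Some block $j$ votes for both $B$ and $B'$ in the direction $u$.
Write $T:=T(Y_j-B)$ and $T':=T(Y_j-B')$.
The resolvent identity $T-T'=\mathrm i\theta\,T\Delta T'$ gives
\[ \theta\,|\langle\Delta T'u,T^\ast u\rangle|=|\langle Tu,u\rangle-\langle T'u,u\rangle|\leq2\rho . \]
Both $T-\Id$ and $T'-\Id$ are admissible.
By \eqref{eq:dissipative}, the vectors $T^\ast u$ and $T'u$ are within $\sqrt{2\rho}\leq\frac14$ of $u$, and they have norm at most one.
Hence $|\langle\Delta T'u,T^\ast u\rangle|\geq\frac12\|\Delta\|$, and so $\|\Delta\|\leq4\rho/\theta=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaussian}]
Let $C_1:=C_{1/2}+1$ and set
\[ G:=\Big\lceil32C_1+\frac{\log(1/\delta)}{\log(2r)}\Big\rceil,\qquad
n:=\lceil C_1G\log(2r)\rceil,\qquad
\rho:=\frac{C_1}{G},\qquad
\tau:=\frac{\eps}{12C_1}. \]
Then $\rho\leq\frac1{32}$ and $\theta\tau=\frac1{3G}$.
Let $b\geq2$ be the smallest power of two with
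\[ b\tau^2\geq2\max\Big\{\frac vG,\sigma^2\Big\}. \]
We have $n\leq C(\log(2r)+\log(1/\delta))$ and $n/G\leq C\log(2r)$.
Thus
\[ N=bn\leq C\Big(n+\frac{v\log(2r)+\sigma^2n}{\eps^2}\Big). \]
Since $\sigma^2\leq v$ and $\eps^2\leq v$, this is the stated bound on $N$.
The bound on $R$ follows from \eqref{eq:cost}.

By Proposition \ref{prop:vote}, it suffices to show that $M$ is a winner with probability at least $1-\delta$.
Lemma \ref{lem:block} and the choice of $b$ imply that, for every unit vector $u$,
\begin{equation}
\label{eq:moments}
\E[\tr(Z^2)]\leq rG\tau^2,\qquad\E[|Zu|^2]\leq G\tau^2,\qquad\E[|\langle Zu,u\rangle|]\leq\tau .
\end{equation}
We have $T(Z)-\Id=\psi(Z)$, where $\psi(t):=\mathrm i\theta t/(1-\mathrm i\theta t)$.
For real $t$,
\[ |1+\psi(t)|\leq1,\qquad|\psi(t)|\leq\theta|t|,\qquad|\psi(t)-\mathrm i\theta t|\leq\theta^2t^2 . \]
In order to obtain a matrix of small rank, we discard the small eigenvalues and set
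\[ K(s):=\psi(Z(s))\,P_\tau(Z(s)). \]
This matrix is admissible, and
\begin{equation}
\label{eq:discard}
\|\psi(Z)-K\|\leq\theta\tau=\frac1{3G}.
\end{equation}

Let us verify the assumptions of Theorem \ref{thm:forms} with $\eta=\frac12$.
We have $\rank(K)\leq\tr(Z^2)/\tau^2$ and $\|K\|_1\leq\theta\tr(Z^2)/\tau$, so (a) follows from \eqref{eq:moments}.
Next, \eqref{eq:discard} and the spectral theorem give
\[ |\langle Ku,u\rangle|\leq\theta\tau+\theta|\langle Zu,u\rangle|+\theta^2|Zu|^2 . \]
By \eqref{eq:moments}, the expectation of the right-hand side is at most $\frac1{3G}+\frac1{3G}+\frac1{9G}\leq\frac1G$, which is (b).
Finally, (c) holds by the choice of $n$, and $\exp(-n/C_{1/2})\leq\delta$.

Hence, with probability at least $1-\delta$, for every unit vector $u$ there are more than $\frac n2$ indices $j$ with $|\langle K(s_j)u,u\rangle|\leq C_{1/2}/G$.
For each of them \eqref{eq:discard} shows that
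\[ |1-\langle T(Y_j-M)u,u\rangle|\leq\frac{C_{1/2}}{G}+\frac1{3G}\leq\rho . \]
On that event $M$ is a winner.
\end{proof}

\section{Proofs for the lower bounds}
\label{sec:proof.lower}

In both parts of Theorem \ref{thm:lower} we use a random diagonal function $f$, independent of the seed and built from independent uniform signs $\xi_1,\dots,\xi_d$.
The failure probability remains at most $\delta$ after averaging over $f$.

\subsection{The number of queries}

Given the signs, let the entries $f(x)_{ii}\in\{-1,1\}$ be independent with mean $2\eps\xi_i$.
By Hoeffding's inequality,
\[ \P[\xi_iM_{ii}\leq\eps]\leq\exp(-2^{m-1}\eps^2)\leq\frac\delta d . \]
Therefore, with probability at least $1-2\delta$, the sign of $\re(\widehat M_{ii})$ equals $\xi_i$ for every $i$.

Fix the seed, and let $\mu_+$ and $\mu_-$ be the laws of the observed $i$-th entries given $\xi_i=1$ and $\xi_i=-1$.
The smallest probability of error in guessing $\xi_i$ from these entries is $\frac12\sum_\omega\min\{\mu_+(\omega),\mu_-(\omega)\}$.
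By the Cauchy--Schwarz inequality, this is at least
\[ \frac14\Big(\sum_\omega\sqrt{\mu_+(\omega)\mu_-(\omega)}\Big)^2\geq\frac14(1-4\eps^2)^N\geq\frac14\exp(-8\eps^2N)=:p . \]
The $d$ coordinates are independent, so no rule guesses all the signs with probability larger than $(1-p)^d$.
It follows that $1-2\delta\leq\exp(-pd)$, and hence that $pd\leq4\delta$.
This proves (a).\qed

\subsection{The number of random bits}

Set $k:=\lfloor2^{m-1}/N\rfloor\geq2^{m-2}/N$.
Choose disjoint sets of seeds $S_1,\dots,S_d$, each with at most $k$ elements, that together contain $\min\{2^R,dk\}$ seeds.
Let $\X_i$ be the set of points queried under the seeds in $S_i$, so that $|\X_i|\leq2^{m-1}$, and set
\[ f(x)_{ii}:=\xi_i\,1_{\{x\notin\X_i\}} . \]
If the seed lies in $S_i$, then flipping $\xi_i$ changes none of the observed values, but it changes $M_{ii}$ by at least $1>2\eps$.
For such a seed the sampler fails with probability at least $\frac12$ over the signs.
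Thus $\delta\geq\frac12\min\{1,dk2^{-R}\}$.
As $\delta<\frac12$, we conclude that
\[ 2^R\geq\frac{dk}{2\delta}\geq\frac{2^{m-3}d}{\delta N}, \]
which is (b).\qed

\section{Concluding remarks}
\label{sec:concluding}

\begin{remark}[On the cost of the vote]
The set of winners in Step 3$'$ is semialgebraic, so a winner can be computed, but we do not know how to find one in polynomial time.
Theorem \ref{thm:gaussian} claims efficiency only for the selection of the points.
Theorem \ref{thm:efficient} and Corollary \ref{cor:bounded} are not affected by this.
\end{remark}

\begin{remark}[On the role of the blocks]
Step 1 enters the analysis only through Lemma \ref{lem:block}.
It may be replaced by any randomized estimate $Y$ of $M$ that satisfies the two conclusions of that lemma.
If one evaluation of $Y$ takes $k$ random bits, then the $n$ evaluations used in the proofs take $k+O(\log(r/\delta))$ bits in total.
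\end{remark}

\end{document}
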